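\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}

\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bo}{\Box}
\newcommand{\di}{\lozenge}
\newcommand{\bbo}{\blacksquare}
\newcommand{\bdi}{\blacklozenge}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Canonicity in power via closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short topological proof of the theorem of Goldblatt and Hodkinson that a
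multimodal logic of finite achronal width is canonical in every power once it is
canonical in the power of its language. The proof rests on compactness of the Stone
space and Dilworth's theorem, and needs no ultrapowers or other first-order model theory.
\end{abstract}

\paragraph{Keywords.}
Canonical modal logic; finite achronal width; Stone space.

\noindent{\bf MSC2020 classification.}
Primary: 03B45. Secondary: 06E25, 06E15.

\section{Introduction}

A modal logic has a canonical frame for each cardinal number of atoms. In 1975,
Fine \cite{Fine75} asked whether validity of the logic in the frame built from countably
many atoms ensures its validity in all of them: in other words, whether
\emph{$\omega$-canonicity} implies \emph{total canonicity}.

The answer depends on the logic. It is affirmative for transitive subframe logics by work
of Fine \cite{Fine85}, for transitive cofinal subframe logics by work of Zakharyaschev
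\cite{Zakh96}, and for arbitrary subframe logics by work of Wolter \cite{Wolter97}.
On the other hand, a recent preprint of Nedeljkovi\'c \cite{Ned26} constructs an
$\omega$-canonical monomodal logic that is not canonical in power $2^{\aleph_0}$.

Goldblatt and Hodkinson \cite{GH} obtained an affirmative answer for the logics of
\emph{finite achronal width}. Call the set of successors of a point its \emph{future}.
The axioms of these logics place a finite bound on how many successors of one point can
have futures that are pairwise incomparable under inclusion. The class contains Fine's
logics of finite width \cite{Fine74}, the extensions of $K5$, and the linear temporal
logics. For a set $\M$ of modalities of any size, the main theorem of \cite{GH} states that
such a logic is totally canonical if it is canonical in power $|\M|+\omega$.

Our purpose is to prove that theorem more simply. We keep the outline of \cite{GH}.
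Given an algebra $\B$ and a valuation into its canonical frame $\B_+$, one finds a small
subalgebra $\A$ and a map $f:\A_+\to\B_+$, pulls the valuation back along $f$, and proves a
Truth Lemma. Maps of this kind go back to Surendonk \cite{Sur96}. We also take from
\cite{GH} the idea of ordering points by their futures, and of looking for a witness to
$\di\psi$ in the future of a lower point.

In \cite{GH}, the map $f$ is built from a two-sorted elementary substructure, an ultrapower
supplied by Frayne's theorem, and a preservation result for a language with a predicate for
each ultrafilter of $\A$. The Truth Lemma then depends on a Ramsey argument about iterated
futures, and on a delicate proposition about maximal antichains in definable sets
\cite[\S3, lemma~7.2, proposition~7.5]{GH}.

We replace all of this by a few facts about closed sets. We select a small family of
closed subsets of $\B_+$, let $\A$ consist of its clopen members, and obtain $f(\mu)$ by one
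application of compactness. By Dilworth's theorem, each future is covered by finitely many
closed chains. On such a chain, either the set where $\di\psi$ is true or the set where it
is false is closed, \emph{however wild the valuation may be}. This lets us trap $f(\mu)$
between two points that agree on $\di\psi$ and whose futures are in our family. The lower
point yields one direction of the Truth Lemma, and the upper point yields the other.

The use of small families of closed sets is borrowed from topology, where Wallman's
representation \cite{Wallman38} is combined with the L\"owenheim--Skolem theorem to
produce small quotients of compact spaces: see Bankston \cite{Bankston00} and Hart
\cite{Hart05}. We prove the little that we need of this method, and we assume no result
of \cite{GH}.

\subsection{Layout of paper}

Notation and standard background are in \S\ref{sec:defs}. The map $f$ is constructed in
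\S\ref{sec:strategy}, and \S\ref{sec:chains} treats closed chains. These two sections are
independent of each other. They are combined in \S\ref{sec:canon} to prove the theorem.

\section{Basic definitions}\label{sec:defs}

We work in ZFC and largely follow the notation of \cite{GH}. The standard facts recalled in
this section can be found in \cite[chapter~5]{BRV}.

\subsection{Formulas, frames, and algebras}

Let $\M$ be a nonempty set of unary diamonds $\di,\bdi,\ldots$, with dual boxes
$\bo,\bbo,\ldots\,$. Throughout,
\[
\kappa=|\M|+\omega .
\]
Formulas are built from atoms $q_0,q_1,\ldots$ and $\top$ using $\neg$, $\vee$, and the
diamonds, so there are $\kappa$ of them. A \emph{frame} is a set $X$ with a binary
relation $R_\di$ for each $\di\in\M$. For $x\in X$ and $S\subseteq X$, put
\[
R_\di(x)=\{y\in X:xR_\di y\},\qquad \di S=\{x\in X:R_\di(x)\cap S\neq\emptyset\}.
\]
A \emph{valuation} assigns a subset of $X$ to each atom. It determines a truth set
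$\sem\psi$ for each formula $\psi$, with $\sem{\di\psi}=\di\sem\psi$.

An \emph{$\M$-BAO} is a boolean algebra $\B$ with an operation $\di$ preserving finite joins
(including $0$) for each $\di\in\M$. It \emph{validates} a formula if that formula, read as a
term, is identically $1$ in $\B$. Every variety of $\M$-BAOs is defined by the formulas it
validates. The \emph{canonical frame} $\B_+$ consists of the ultrafilters of $\B$, with
$\mu R_\di\nu$ iff $\di b\in\mu$ for all $b\in\nu$. The \emph{canonical extension}
$\B^\sigma$ is the algebra of all subsets of $\B_+$, with the operations $S\mapsto\di S$.
Thus $\B^\sigma$ validates $\varphi$ iff $\varphi$ is true throughout $\B_+$ under every
valuation.

\subsection{Canonicity in power and finite achronal width}

\begin{definition}[\cite{GH}]
Let $V$ be a variety of $\M$-BAOs.
\begin{enumerate}
\item $V$ is \emph{totally canonical} if it contains the canonical extensions of all its
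members, and \emph{$\kappa$-canonical} if it contains those of all its members with at most
$\kappa$ generators.

\item $V$ has \emph{finite achronal width} if, for some $n$ with $0<n<\omega$, it validates
the set $U_n^\M$ of all formulas
\begin{equation}\label{e:U}
\bigvee_{i\leq n}\bo\Big(\bbo q_i\to\bigvee_{j\leq n,\;j\neq i}\bbo q_j\Big)
\qquad(\di,\bdi\in\M).
\end{equation}
\end{enumerate}
A normal modal logic has one of these properties just when the variety that it defines does.
\end{definition}

\subsection{The Stone space $X$}\label{ss:stone}

Fix an $\M$-BAO $\B$ and write $X=\B_+$. We identify each $b\in\B$ with the set of
ultrafilters containing it. These sets are a base for a compact Hausdorff topology on $X$,
and they are exactly its clopen sets. Under this identification, $\B$ is a subalgebra of
$\B^\sigma$ \cite{JT51}. If $C,D\subseteq X$ are disjoint and closed, then some $b\in\B$
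\emph{separates $C$ from $D$}, meaning that $C\subseteq b$ and $b\cap D=\emptyset$.
The definition of $R_\di$ now reads
\begin{equation}\label{e:future}
R_\di(x)=X\setminus\bigcup\{b\in\B:x\notin\di b\},
\end{equation}
so every future $R_\di(x)$ is closed.

\section{Strategy for canonicity}\label{sec:strategy}

We aim to copy a refutation of a formula from $X$ to $\A_+$, for a small subalgebra $\A$
of $\B$. Here we construct the map that does the copying. No assumption on width is involved.

\begin{definition}
A family $\LL$ of closed subsets of $X$ is \emph{separating} if
\begin{enumerate}
\item $C\cap D\in\LL$ whenever $C,D\in\LL$,
\item the clopen members of $\LL$ form a subalgebra $\A$ of $\B$,
\item whenever $C,D\in\LL$ are disjoint, some member of $\A$ separates $C$ from $D$.
\end{enumerate}
We say that a set $S\subseteq X$ \emph{touches} an ultrafilter $\mu\in\A_+$ if
$S\cap a\neq\emptyset$ for every $a\in\mu$.
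\end{definition}

Notice that a member of $\A$ touches $\mu$ iff it belongs to $\mu$.

\begin{proposition}\label{prop:f}
Let $\LL$ be a separating family and $\A$ its algebra of clopen members. There is a map
$f:\A_+\to X$ such that for all $\mu,\nu\in\A_+$:
\begin{enumerate}[\rm(1)]
\item if $C\in\LL$, then $f(\mu)\in C$ iff $C$ touches $\mu$;
\item if $\{z\}\in\LL$, then $z$ is in the range of $f$;
\item if $\di\in\M$, then $\mu R_\di\nu$ holds in $\A_+$ iff $R_\di(f(\mu))$ touches $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\mu$, and let $\T$ be the set of members of $\LL$ that touch $\mu$. Then
$\mu\subseteq\T$ and $\emptyset\notin\T$. We claim that $C,D\in\T$ implies $C\cap D\in\T$.
If not, then $C\cap D\cap a=\emptyset$ for some $a\in\mu$, so some $b\in\A$ separates $C$
from $D\cap a$. Since $b\supseteq C$, the set $b$ touches $\mu$, and so $b\in\mu$. But then
$a\cap b$ is a member of $\mu$ disjoint from $D$, a contradiction.

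By compactness, we can therefore choose $f(\mu)\in\bigcap\T$. This point lies in every member
of $\mu$, so any set containing it touches $\mu$. This proves (1).

For (2), the set $\{z\}$ touches the ultrafilter $\{a\in\A:z\in a\}$, so by (1), $f$ maps this
ultrafilter to $z$.

For (3), let $a\in\nu$. By (1), we have $\di a\in\mu$ iff $f(\mu)\in\di a$, that is, iff
$R_\di(f(\mu))\cap a\neq\emptyset$. Now quantify over all $a\in\nu$.
\end{proof}

\section{Closed chains}\label{sec:chains}

\begin{definition}
For $\di\in\M$, define a preorder on $X$ by: $x\leq_\di y$ iff
$R_\di(x)\subseteq R_\di(y)$. A \emph{$\di$-chain} is a subset of $X$ in which any two
points are $\leq_\di$-comparable. An \emph{endpoint} of a $\di$-chain is a
$\leq_\di$-least or $\leq_\di$-greatest element of it.
\end{definition}

A $\di$-chain may have several least elements, but they share the same $R_\di$-future, and
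likewise for greatest elements.

\subsection{Endpoints and cuts}

The following facts are of a familiar kind in the theory of compact ordered spaces
(cf.~\cite{Nachbin65}). The point of (3) is that $S$ is arbitrary.

\begin{lemma}\label{lem:chains}
Let $\di\in\M$.
\begin{enumerate}[\rm(1)]
\item Every $\di$-chain is contained in a closed $\di$-chain.
\item Every nonempty closed $\di$-chain has a least and a greatest element.
\item If $K$ is a closed $\di$-chain and $S\subseteq X$, then at least one of
$K\cap\di S$ and $K\setminus\di S$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:future} and the definition of $\di S$, we have $x\leq_\di y$ iff for every
$b\in\B$, $x\in\di b$ implies $y\in\di b$. Each $\di b$ is clopen, so the sets
$\up x=\{y:x\leq_\di y\}$ and $\dn x=\{y:y\leq_\di x\}$ are closed.

(1) Use Zorn's lemma to extend the chain to a maximal $\di$-chain $K$. By maximality,
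$K=\bigcap_{x\in K}(\up x\cup\dn x)$, which is closed.

(2) If $K$ is the chain, the sets $K\cap\dn x$ for $x\in K$ are nonempty, closed, and
linearly ordered by inclusion. By compactness they have a common point, which is least
in $K$. For a greatest element, use $K\cap\up x$.

(3) Put $Y=K\cap\di S$, and note that $\di S$ is upward closed under $\leq_\di$. If $Y$ has a
least element $y$, then $Y=K\cap\up y$ is closed. Otherwise,
\[
K\setminus\di S=K\cap\bigcap_{y\in Y}\dn y .
\]
Indeed, a point of $K\setminus\di S$ is above no member of $Y$ and hence is below them all,
while a point of $Y$ below them all would be least in $Y$. So $K\setminus\di S$ is closed.
\end{proof}

\subsection{Covering a future by chains}

The axioms \eqref{e:U} are used only in the next lemma. We need Dilworth's theorem
\cite[theorem~1.1]{Dilworth50}: \emph{for finite $n$, a finite or infinite partially ordered
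set with no $n+1$ pairwise incomparable elements is a union of at most $n$ chains.}

\begin{lemma}\label{lem:cover}
Suppose that $\B$ validates $U_n^\M$. For any $x\in X$ and $\di,\bdi\in\M$, the set
$R_\di(x)$ is covered by at most $n$ closed $\bdi$-chains.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:chains}(1) and Dilworth's theorem, it suffices to show that
$\{R_\bdi(y):y\in R_\di(x)\}$, ordered by inclusion, has no $n+1$ pairwise incomparable
elements. Suppose that $y_0,\ldots,y_n\in R_\di(x)$ have pairwise incomparable
$R_\bdi$-futures. For each $i\leq n$, since $R_\bdi(y_i)$ is closed, there is a clopen
$b_i\supseteq R_\bdi(y_i)$ that omits a point of $R_\bdi(y_j)$ for every $j\neq i$.
Give $q_i$ the value $b_i$. Then $\bbo q_i$ is true at $y_j$ iff $i=j$, so $y_i$ witnesses
that the $i$th disjunct of \eqref{e:U} is false at $x$. As the $b_i$ lie in $\B$, this
contradicts the validity of \eqref{e:U} in $\B$.
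\end{proof}

\section{Canonicity for logics of finite achronal width}\label{sec:canon}

Assume now that $\B$ validates $U_n^\M$. Fix any valuation into $X$, and let
$\sem\psi\subseteq X$ be the truth set of $\psi$ under it.

\subsection{The family $\LL$}

\begin{lemma}\label{lem:family}
There is a separating family $\LL$ with $|\LL|\leq\kappa$ such that for every $C\in\LL$,
every formula $\psi$, and all $\di,\bdi\in\M$:
\begin{enumerate}[\rm(a)]
\item if $C\cap\sem\psi$ is closed, then it belongs to $\LL$;
\item if $C\cap\sem\psi$ is nonempty, then it contains a point $z$ with $\{z\}\in\LL$;
\item if $C$ is a $\di$-chain with an endpoint $e$, then $R_\di(e)$ belongs to $\LL$ and is
covered by $\bdi$-chains that belong to $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\LL_0=\{X\}$. To obtain $\LL_{k+1}$, add to $\LL_k$ the following sets, for all
$C,D\in\LL_k$, all $\psi$, and all $\di,\bdi\in\M$:
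\begin{itemize}
\item $C\cap D$, and if this is empty, one clopen set separating $C$ from $D$;
\item $X\setminus C$ and $\di C$, if $C$ is clopen;
\item $C\cap\sem\psi$ if it is closed, and one singleton subset of $C\cap\sem\psi$ if it is
nonempty;
\item if $C$ is a $\di$-chain, the (at most two) sets $R_\di(e)$ with $e$ an endpoint of $C$,
and for each of them, at most $n$ closed $\bdi$-chains covering it (lemma~\ref{lem:cover}).
\end{itemize}
All these sets are closed, and each stage adds at most $\kappa$ of them. So
$\LL=\bigcup_{k<\omega}\LL_k$ is as required.
\end{proof}

Fix such an $\LL$. Let $\A$ be its algebra of clopen members, and take $f:\A_+\to X$ from
proposition~\ref{prop:f}. We make $\A_+$ into a model by giving each atom $q$ the value
$f^{-1}(\sem q)$, and write $\mu\models\psi$ for truth in this model.

Call $x\in X$ \emph{tame} if for each $\di\in\M$, it lies in a $\di$-chain that belongs to
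$\LL$. Every $z$ with $\{z\}\in\LL$ is tame, and so is every point of a set $R_\di(e)$ as
in~(c).

\subsection{Canonicity}

\begin{lemma}[Truth Lemma]\label{lem:truth}
For every formula $\psi$ and every $\mu\in\A_+$ such that $f(\mu)$ is tame,
\[
\mu\models\psi\iff f(\mu)\in\sem\psi .
\]
\end{lemma}

\begin{proof}
We use induction on $\psi$. The atomic and boolean cases are immediate. Assume the result
for $\psi$, let $\di\in\M$, and suppose that $x=f(\mu)$ is tame.

First we find a $\di$-chain $C\in\LL$ that contains $x$ and on which $\di\psi$ has constant
truth value. By tameness, $x$ lies in some $\di$-chain $K\in\LL$. By
lemma~\ref{lem:chains}(3), one of $K\cap\sem{\di\psi}$ and $K\cap\sem{\neg\di\psi}$ is
closed. Call it $P$; by (a), $P\in\LL$. If $x\in P$, take $C=P$. If $x\notin P$, then by
proposition~\ref{prop:f}(1), some $a\in\mu$ is disjoint from $P$, and $x\in a$. In this case,
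take $C=K\cap a\subseteq K\setminus P$.

By lemma~\ref{lem:chains}(2), $C$ has a least element $u$ and a greatest element $v$.
The points $u,x,v$ agree on $\di\psi$, and
\[
R_\di(u)\subseteq R_\di(x)\subseteq R_\di(v).
\]
If one of these three sets touches an ultrafilter $\nu\in\A_+$, then so do those to its
right. The outer two are in $\LL$, by (c). So parts (1) and (3) of
proposition~\ref{prop:f} give
\begin{equation}\label{e:squeeze}
f(\nu)\in R_\di(u)\;\Longrightarrow\;\mu R_\di\nu\;\Longrightarrow\;f(\nu)\in R_\di(v)
\qquad\text{for all }\nu\in\A_+ .
\end{equation}

Suppose that $x\in\sem{\di\psi}$. Then $u\in\sem{\di\psi}$, so by (b) there is
$z\in R_\di(u)\cap\sem\psi$ with $\{z\}\in\LL$. This $z$ is tame, and by
proposition~\ref{prop:f}(2) it equals $f(\nu)$ for some $\nu$. Then $\nu\models\psi$ by the
inductive hypothesis, and $\mu R_\di\nu$ by \eqref{e:squeeze}. Hence $\mu\models\di\psi$.

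Conversely, suppose that $\mu R_\di\nu$ and $\nu\models\psi$. By \eqref{e:squeeze},
$f(\nu)\in R_\di(v)$, so $f(\nu)$ is tame by (c). The inductive hypothesis gives
$f(\nu)\in\sem\psi$. Hence $v\in\sem{\di\psi}$, and so $x\in\sem{\di\psi}$.
\end{proof}

\begin{theorem}[{Goldblatt and Hodkinson \cite[theorem~7.7]{GH}}]\label{thm:main}
Let $\M$ be a nonempty set of unary modalities, of any cardinality, and let $V$ be a variety
of $\M$-BAOs of finite achronal width. If $V$ is $(|\M|+\omega)$-canonical, then it is
totally canonical.
\end{theorem}

\begin{proof}
Suppose that $\B\in V$ and $\B^\sigma\notin V$. Choose a formula $\varphi$ valid in $V$ and a
valuation into $X=\B_+$ with $\sem{\neg\varphi}\neq\emptyset$, and form $\LL$, $\A$, and $f$
as above. By (b) with $C=X$, there is $z\in\sem{\neg\varphi}$ with $\{z\}\in\LL$. Then $z$ is
tame, and $z=f(\mu)$ for some $\mu$ by proposition~\ref{prop:f}(2). By
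lemma~\ref{lem:truth}, $\mu\models\neg\varphi$, so $\A^\sigma\notin V$. But $\A$ is a
subalgebra of $\B$, so $\A\in V$, and $|\A|\leq|\LL|\leq\kappa$. Thus $V$ is not
$\kappa$-canonical.
\end{proof}

\subsection{Final remarks}

The upper point $v$ in the Truth Lemma does two jobs that need separate arguments in
\cite{GH}. It bounds the images of the successors of $\mu$, so we never have to show that
$f$ is a frame embedding. It also places those images in a single future $R_\di(v)$ that has
already been covered by chains, so we never have to consider generated subframes or the
width of iterated futures.

Finite width entered the proof only through lemma~\ref{lem:cover}, and the construction in
lemma~\ref{lem:family} works just as well with $\kappa$ chains in place of $n$. We have
therefore also proved a statement about single algebras. If each $R_\di(x)$ in $\B_+$ is
covered by at most $\kappa$ $\bdi$-chains, for all $\di,\bdi\in\M$, then every formula
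satisfiable in $\B_+$ is satisfiable in $\A_+$ for some subalgebra $\A$ of $\B$ with
$|\A|\leq\kappa$. In particular, theorem~\ref{thm:main} remains true if the number $n$ in
\eqref{e:U} is allowed to depend on $\di$ and $\bdi$.

\section{Conclusion}

The theorem of Goldblatt and Hodkinson comes down to two properties of a closed chain in a
canonical frame: it has endpoints, and one side of every cut in it is closed. The example in
\cite{Ned26} shows that some hypothesis on the logic is necessary. However,
proposition~\ref{prop:f} holds for all $\M$-BAOs, so it may be of use for other classes.
One candidate is the class of extensions of Xu's logics $K4\mathsf{Wid}^*_n$ \cite{Xu21},
for which the question is raised in \cite[\S8]{GH}. We have not settled that case.

\end{document}
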